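# Pure complexes associated to a matrix, for every degree sequence and in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin attached to a matrix a family of pure complexes built from hook Schur modules, and gave sufficient conditions for their acyclicity. We extend his theorem to every degree sequence in every characteristic, using torus-equivariant complexes of the least possible rank. We determine exactly the rings over which complexes of this rank can be made canonical; over $\mathbb Z$ only Kustin's degree sequences occur. For the canonical complexes, including Kustin's, we show that his grade conditions are also necessary. The construction also answers a question of Fløystad on multigraded pure resolutions in characteristic $p$.

## 1. Introduction

Rings are commutative, Noetherian and nonzero. Fix $g\ge2$ and put $n=g-1$. Fix a set $Z=\{z_1<\dots<z_n\}$ of nonnegative integers and an integer $N\ge\max(g,z_n)$. The integer $N$ bounds the number of columns of our matrices and may be arbitrarily large. Write
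$$h=N-n,\qquad [0,N]\setminus Z=\{d_0<\dots<d_h\},\qquad e_j=d_j-d_{j-1},\qquad k_j=d_j-j .$$
Thus $k_j$ counts the elements of $Z$ below $d_j$.

Let $A$ be a ring and let $G=A^g$ have basis $\xi_1,\dots,\xi_g$. Suppose we are given finitely generated projective $A$-modules $W_0,\dots,W_h$ of constant positive ranks, and maps
$$\theta_j:W_j\otimes\wedge^{e_j}G\to W_{j-1}.$$
For an $A$-algebra $R$, a map $\varphi:E\to G\otimes R$ of finitely generated projective $R$-modules, and $i\in\mathbb Z$, put
$$B_i(\varphi)_j=W_j\otimes\wedge^{d_j-i}E,\qquad C(\varphi)=B_0(\varphi).$$
The differential $\partial$ is the comultiplication $\wedge^{d_j-i}E\to\wedge^{e_j}E\otimes\wedge^{d_{j-1}-i}E$, followed by $\wedge^{e_j}\varphi$ and $\theta_j$. Its entries are linear combinations of $e_j\times e_j$ minors of $\varphi$. If $\varphi$ is the inclusion of a direct summand $U$, we write $B_i(U)$.

**Definition.** The data $(W_j,\theta_j)$ form a *system of type $Z$* if

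- **(S1)** the maps $\partial^2:W_j\otimes\wedge^{d_j-d_{j-2}}G\to W_{j-2}$ vanish;
- **(S2)** $B_i(G)$ is exact for $0\le i<h$.

The system is *multigraded* if the $W_j$ are $\mathbb Z^g$-graded and the $\theta_j$ preserve degrees. It is *canonical* if the $W_j$ are modules over the group scheme $GL(G)$ and the $\theta_j$ are equivariant.

By coassociativity, (S1) makes every $B_i(\varphi)$ a complex. If $E=U\oplus E'$, where $\varphi$ is the inclusion on $U$ and zero on $E'$, then
$$C(\varphi)=\bigoplus_i B_i(U)\otimes\wedge^iE'.\tag{1}$$
So (S2) says that $C(\varphi)$ is exact whenever $\varphi$ is surjective and $\operatorname{rank}E\le N$.

A canonical system gives coordinate-free complexes. A multigraded system gives graded complexes for homogeneous matrices with arbitrary row and column degrees.

We will see that every system has a *rank*, the positive integer $r$ with $\operatorname{rank}W_j=\frac r{n!}\prod_{z\in Z}|d_j-z|$. Put
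$$r_Z=\prod_{1\le a<b\le n}\frac{z_b-z_a}{b-a}.$$

### Previous results

Kustin's complex $\mathcal C^{i,a}_\Phi$, for $i\ge-1$, is $C(\Phi^*)$ up to a rank-one twist. It comes from a canonical system over $\mathbb Z$ with
$$Z=\{i+1,\dots,i+g\}\setminus\{i+1+g-a\},\qquad r=r_Z=\binom{g-1}{a-1}.$$
We call these the *Kustin types*. His main theorem [K, Theorem 8.4 and Corollary 8.5] gives sufficient conditions for these complexes to be acyclic and to resolve perfect or torsion-free modules. It also gives depth-sensitivity in the perfect range.

The following is known for other types.

- In characteristic zero, Bott's theorem gives canonical systems of rank $r_Z$. See Eisenbud–Fløystad–Weyman [EFW], and [CM, F2] for the passage from vector bundles to complexes. Whether such equivariant examples exist in characteristic $p$ is left open in [EFW].
- The bundles of Eisenbud–Schreyer [ES] give systems of every type in every characteristic; see also [BEKS, F2]. These are in general not multigraded.
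- The characteristic-free resolutions of [BLV] are canonical but in general not pure.
- According to [KMRR], the cohomology tables of polynomial functors of the cotangent bundle of projective space are known in all characteristics only for exterior and divided powers. For the latter see [GR, KMRR].

### New results

Write $[a]=(q^a-1)/(q-1)\in\mathbb Z[q^{\pm1}]$.

**Theorem A.** *Let $Z$ be arbitrary.*

1. *If $A$ contains a unit $q$ such that $[1],\dots,[gN]$ are units, then there is a multigraded system of type $Z$ and rank $r_Z$ over $A$. This applies to every algebra over an infinite field and to every local ring with infinite residue field.*
2. *Over $\mathbb Z$, and hence over every ring, there is a multigraded system of rank $ur_Z$ for every integer $u>\binom{gN}2$.*
3. *The rank of every multigraded system of type $Z$ is a multiple of $r_Z$.*

Call a prime $p$ *bad for $Z$* if there are integers $z<y<y'<z'$ with
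$$z,z'\in Z,\qquad y,y'\notin Z,\qquad y+y'=z+z',\qquad \operatorname{ord}_p(y-z)\ne\operatorname{ord}_p(y'-z).$$

**Theorem B.** *A canonical system of type $Z$ and rank $r_Z$ exists over $A$ if and only if every bad prime is a unit in $A$. It exists over $\mathbb Z$ if and only if $Z$ is a Kustin type.*

For example, $p$ is not bad for $Z=\{0,p^s,\dots,(n-1)p^s\}$. By Jantzen's sum formula [J, II.8.19], the bad primes are those at which the Weyl module $\Delta_X$ of §4 is reducible.

**Theorem C.** *Take any system of rank $r$ over $A$, an $A$-algebra $R$, and $\varphi:R^f\to R^g$ with $g\le f\le N$. Let $I_s$ be the ideal of $s\times s$ minors of $\varphi$, and assume $I_g\neq R$. Let $\ell=f-|Z\cap[0,f]|$ be the length of $C=C(\varphi)$, and put*
$$M=H_0(C),\qquad c=f-g+1,\qquad \ell_s=\min(\ell,f-s+1)\quad(1\le s\le g).$$

**(a)** *With the convention $\operatorname{grade}R=\infty$,*
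$$\max\{j:H_j(C)\ne0\}\le\max_s\,(\ell_s-\operatorname{grade}I_s).$$
*If $Z\subset[0,f]$, the right side is $c-\operatorname{grade}I_g$.*

**(b)** *$M$ is an $R/I_g$-module with support $V(I_g)$. It is locally free of rank $r$ over $R/I_g$ off $V(I_{g-1})$.*

**(c)** *Suppose $\operatorname{grade}I_s\ge\ell_s$ for all $s$. Then $C$ resolves $M$, and:*

- *$M$ is perfect of grade $c$ if $Z\subset[0,f]$;*
- *$M$ has rank $r$ over $R/I_g$ if $\operatorname{grade}I_{g-1}>c$;*
- *$M$ is torsion-free over $R/I_g$ if $\operatorname{grade}I_s>\ell_s$ whenever $\ell_s>c$.*

**(d)** *If the system is canonical of rank $r_Z$, then equality holds in (a). Hence $C$ is acyclic if and only if $\operatorname{grade}I_s\ge\ell_s$ for all $s$. In that case the condition for torsion-freeness in (c) is also necessary.*

For Kustin types, the hypotheses in (c) are exactly Kustin's. His assertions about Ext follow by dualizing the resolution. Thus Theorems A–C extend his theorem to all types, and (d) sharpens it for his own complexes.

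Fløystad [F1, §1.3] identifies the span of the multigraded Betti diagrams of artinian modules with pure resolution of difference vector $\mathbf e$ with an ideal $\mathscr I(K;\mathbf e)$ in a Laurent polynomial ring over $\mathbb Q$. He shows that it is the unit ideal if the field $K$ has characteristic zero or if there are two variables. He asks whether it is always nonzero, and whether it is always the unit ideal.

**Theorem D.** *Over every infinite field $K$, and for every degree sequence, there is a finite-length $\mathbb Z^h$-graded $K[y_1,\dots,y_h]$-module whose pure resolution has the multigraded Betti numbers of the equivariant resolution of [EFW]. Over every field, $\mathscr I(K;\mathbf e)$ is the unit ideal.*

We do not decide whether canonical systems of rank greater than $r_Z$ exist at bad primes.

**Example.** Let $g=N=3$ and $Z=\{0,3\}$, so $r_Z=3$. Take $W_1=G$ and $W_0=\wedge^2G$. For $a\le b$ put
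$$\theta(\xi_a\otimes\xi_b)=\xi_a\wedge\xi_b,\qquad \theta(\xi_b\otimes\xi_a)=-q\,\xi_a\wedge\xi_b .$$
Condition (S2) asks that $G\otimes\wedge^2G\to\wedge^2G\otimes G$ be invertible. Its determinant is $1+q$, up to sign and a power of $q$. The canonical choice $q=1$ fails exactly at the bad prime $2$.

## 2. The vector bundle of a system

Let $\mathbb P=\operatorname{Proj}\operatorname{Sym}G$, with tautological sequence $0\to\mathcal R\to G\otimes\mathcal O\to\mathcal O(1)\to0$. Fix a system and put $\mathcal E=H_0(B_0(\mathcal R))$.

**Lemma 2.1.** *Let $U\subset G\otimes R$ be a direct summand.*

1. *$H_j(B_i(U))=0$ for $j>i\ge0$.*
2. *Suppose $L=(G\otimes R)/U$ has rank one. For $0\le i\le h$, the complex $B_i(U)$ has homology only in degree $i$. The module $H_0(B_0(U))$ is projective. For $0\le i<h$ there are natural isomorphisms $H_{i+1}(B_{i+1}(U))\otimes L\cong H_i(B_i(U))$.*
3. *$\mathcal E$ is a vector bundle, $R\Gamma(\mathcal E(-z))=0$ for $z\in Z$, and $R\Gamma(\mathcal E(-d_j))=W_j[-k_j]$.*

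*Proof.* If $U\subset U'$ are summands and $U'/U$ is invertible, contraction on the right gives an exact sequence of complexes
$$0\to B_i(U)\to B_i(U')\to B_{i+1}(U)\otimes U'/U\to0.\tag2$$

Part 1 is local on $R$. It is trivial for $i\ge h$, and holds for $U=G\otimes R$ by (S2). The general case follows by induction on the corank of $U$ and descending induction on $i$, using the exact sequence
$$H_{j+1}(B_{i+1}(U))\otimes U'/U\to H_j(B_i(U))\to H_j(B_i(U')).$$

For part 2, take $U'=G\otimes R$. By (S2), all connecting maps of (2) are isomorphisms for $0\le i<h$. By part 1, $B_0(U)$ is acyclic after every base change. Hence $H_0(B_0(U))$ is projective, and part 2 follows.

In particular, $B_i(\mathcal R)\simeq\mathcal E(-i)[i]$ for $0\le i\le h$. Write $d\in[0,N]$ as $i+u$, with $0\le i\le h$ and $0\le u\le n$. The standard formula for the cohomology of twisted differential forms holds over any ring. It says that $R\Gamma((\wedge^a\mathcal R)(-u))$ is $A[-u]$ if $a=u$, and zero otherwise. Hence $R\Gamma(B_i(\mathcal R)(-u))$ is $W_j[j-u]$ if $d=d_j$, and zero if $d\in Z$. This proves part 3. ∎

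The Hilbert polynomial of $\mathcal E$ therefore has the roots $-z$ for $z\in Z$. This gives the formula for $\operatorname{rank}W_j$ in §1, with $r=\operatorname{rank}\mathcal E$. The isomorphisms above respect any group action on the system.

For $x\in\mathbb Z^m$, put
$$\chi(x)=\det(t_b^{x_a})/\det(t_b^{m-a})\in\mathbb Z[t_1^{\pm1},\dots,t_m^{\pm1}].$$
This is alternating in $x$, and its values on strictly decreasing sequences are linearly independent.

Set $X=(x_1>\dots>x_n)$ with $x_a=N-z_a$. Then $\chi(X)(1,\dots,1)=r_Z$. Let $\alpha(j)$ be the partition obtained by sorting $(N-d_j,X)$ decreasingly and subtracting $(n,\dots,1,0)$. Its Schur polynomial is
$$s_{\alpha(j)}=(-1)^{k_j}\chi(N-d_j,X).$$

The next proposition is an analogue for bundles of the main calculation in [F1]. After base change to a field, it proves Theorem A(3).

**Proposition 2.2.** *Consider a multigraded system over a field. Let $E_b$ be the character of the fibre of $\mathcal E$ at the $b$-th coordinate point, and put $E_b^0=t_b^{N-n}\chi(X)(t_a:a\ne b)$. There is $w\in\mathbb Z[t_1^{\pm1},\dots,t_g^{\pm1}]$ such that*
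$$E_b=wE_b^0,\qquad \operatorname{ch}W_j=w\,s_{\alpha(j)},\qquad r=w(1,\dots,1)\,r_Z .$$
*If $r=r_Z$, then $w$ is a monomial. If the system is also canonical, then $w$ is a power of $t_1\cdots t_g$.*

*Proof.* By the localization formula, the equivariant Euler characteristic of $\mathcal E(-d)$ is
$$\sum_{b=1}^g\frac{E_b\,t_b^{-d}}{\prod_{a\neq b}(1-t_a/t_b)}.$$
It vanishes for $d\in Z$. These are $n$ independent linear equations over $\mathbb Q(t)$ in the $n+1$ unknowns $E_b$. Substituting $E_b^0$ for $E_b$ gives $\chi(N-d,X)$ by Laplace expansion, and this also vanishes for $d\in Z$. Hence $E_b=wE_b^0$ for some $w\in\mathbb Q(t)$. Lemma 2.1 then gives $\operatorname{ch}W_j=ws_{\alpha(j)}$.

Write $w$ in lowest terms over $\mathbb Z[t^{\pm1}]$. Its denominator divides every $E_b^0$. Since $E_b^0$ is homogeneous in $t_b$, the denominator is homogeneous in each variable, so it is an integer times a monomial. It is a unit because $E_b^0$ has leading coefficient $1$. Thus $w$ is a Laurent polynomial, and evaluating $E_b$ at $(1,\dots,1)$ gives the rank.

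Fix $b$ and write $w=\sum_k w_kt_b^k$, with $w_k$ independent of $t_b$. Each $w_kE_b^0$ has nonnegative coefficients. Hence $w_k(1,\dots,1)\ge1$ whenever $w_k\ne0$. If $r=r_Z$, only one $w_k$ is nonzero. This holds for every $b$, so $w$ is a monomial. In the canonical case $w$ is also symmetric. ∎

## 3. The Hecke algebra construction

We use a Pieri-rule argument in the spirit of [EFW, SW], with the symmetric group replaced by a Hecke algebra. For general $q$, the Hecke algebra is semisimple in every characteristic. Moreover, it can act on tensor space so that its sign eigenspace is the *ordinary* exterior power.

Let $\Lambda_m=\mathbb Z[q^{\pm1},[1]^{-1},\dots,[m]^{-1}]$. Let $\mathcal H_m$ be the Hecke algebra over $\Lambda_m$, with generators $T_1,\dots,T_{m-1}$ satisfying the braid relations and $(T_a+1)(T_a-q)=0$. Let $S^\nu$, for $\nu\vdash m$, be its Specht modules.

We recall the seminormal form [M, Chapter 3]. Over any field that is a $\Lambda_m$-algebra, $\mathcal H_m$ is semisimple with simple modules $S^\nu$. Each $S^\nu$ has a basis $(u_{\mathfrak s})$, indexed by standard tableaux, with the following properties.

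- If $a$ and $a+1$ share a row or a column of $\mathfrak s$, then $T_a$ multiplies $u_{\mathfrak s}$ by $q$ or $-1$, respectively.
- Otherwise, let $\mathfrak s'$ be obtained by swapping them. Then $T_a$ preserves $\langle u_{\mathfrak s},u_{\mathfrak s'}\rangle$, and both off-diagonal entries are nonzero.
- The Jucys–Murphy element $J_a$ multiplies $u_{\mathfrak s}$ by $[\gamma]$, where $\gamma$ is the content of the box containing $a$.

For a standard tableau $\mathfrak t$ with $m'\le m$ boxes, there is an idempotent $\epsilon_{\mathfrak t}\in\mathcal H_{m'}$ projecting onto the span of those $u_{\mathfrak s}$ for which $\mathfrak s$ extends $\mathfrak t$. It is the product of the factors
$$(J_a-[\gamma'])/([\gamma]-[\gamma']),\qquad a\le m'.$$
Here $\gamma$ is the content of $a$ in $\mathfrak t$, and $\gamma'$ runs over the contents of the other boxes addable at step $a$. Since $0<|\gamma-\gamma'|\le a$, this idempotent is defined over $\Lambda_{m'}$.

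The rank of an idempotent on a finite free $\Lambda_m$-module is the same at all primes. It can therefore be computed over $\mathbb Q$ at $q=1$.

The definition of $\alpha(j)$ gives three facts.

- **(P1)** Row $k_j+1$ of $\alpha(j)$ has length $h-j$.
- **(P2)** $\alpha(j-1)/\alpha(j)$ consists of the $e_j$ boxes of column $h-j+1$ in rows $k_{j-1}+1,\dots,k_j+1$.
- **(P3)** The first $d_0+1$ rows of $\alpha(0)$ have length $h$.

Put $m_j=|\alpha(j)|$. The sum $m_j+d_j$ is independent of $j$ and is at most $gN$. Choose a standard tableau of shape $\alpha(0)$ whose first $m_j$ entries form a tableau $\mathfrak t_j$ of shape $\alpha(j)$, for every $j$. Put $\epsilon_j=\epsilon_{\mathfrak t_j}$.

Given $i$ with $m=m_j+d_j-i\ge0$, and an $\mathcal H_m$-module $V$, define
$$Y_j(V)=\{v\in\epsilon_jV:\ T_av=-v\text{ for }m_j<a<m\},$$
with $Y_j(V)=0$ if $m_j>m$. Since $\epsilon_{j-1}$ commutes with $T_a$ for $a>m_{j-1}$, it defines a map $Y_j(V)\to Y_{j-1}(V)$.

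**Lemma 3.1.** *Over a field that is a $\Lambda_m$-algebra, $Y_\bullet(S^\nu)$ is a complex. It is exact if $i<h$ and either $i\ge0$ or $\nu_1\le h$.*

*Proof.* The space $Y_j$ is the image of the product of $\epsilon_j$ and a sign idempotent. By Pieri's rule at $q=1$, it has dimension one if $\nu/\alpha(j)$ is a vertical strip, and is zero otherwise. (A vertical strip has at most one box in each row.) In the first case, call $j$ *active*.

Let $0\neq v\in Y_j$. Suppose $\mathfrak s$ and $\mathfrak s'$ extend $\mathfrak t_j$ and differ by swapping $a$ and $a+1$. Since $T_av=-v$ and the off-diagonal entries are nonzero, the coefficients of $u_{\mathfrak s}$ and $u_{\mathfrak s'}$ in $v$ are both zero or both nonzero. Such swaps connect all standard tableaux of a skew shape. Hence $v$ has a nonzero coefficient at every tableau extending $\mathfrak t_j$. It follows that
$$\epsilon_{j-1}v\ne0\iff\nu\supset\alpha(j-1).$$
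So the map between two consecutive active terms is an isomorphism.

By (P2), $\alpha(j-2)/\alpha(j)$ has two boxes in row $k_{j-1}+1$. Thus $j$ and $j-2$ are never both active, and $Y_\bullet$ is a complex.

By (P1), an active $j$ is either *low*, meaning $\nu_{k_j+1}=h-j$, or *high*, meaning $\nu_{k_j+1}=h-j+1$.

- If $j\ge1$ is high, then $\nu$ contains the lowest box of $\alpha(j-1)/\alpha(j)$, and hence all its boxes. So $j-1$ is active. It is low because row $k_{j-1}+1$ of $\alpha(j)$ has length $h-j$.
- If $j<h$ is low, then rows $k_j+1,\dots,k_{j+1}+1$ have length $h-j$ in both $\nu$ and $\alpha(j)$. So $j+1$ is active and high.

The active terms therefore cancel in pairs, unless $h$ is low or $0$ is high.

If $h$ is low, then $\nu$ has at most $k_h$ rows. Hence $d_h-i=|\nu/\alpha(h)|\le k_h$, which means $i\ge h$. If $0$ is high, then (P3) gives $\nu_1>h$ and $d_0-i\ge d_0+1$, so also $i<0$. The hypotheses exclude both cases. ∎

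The algebra $\mathcal H_m$ acts on $q$-tensor space, a direct sum of $q$-permutation modules [M]. This space has a basis $b_\omega$ indexed by words $\omega$ of length $m$ in an ordered alphabet. If $\omega'$ is obtained by swapping letters $a$ and $a+1$, then
$$T_ab_\omega=\begin{cases}q\,b_\omega&\omega_a=\omega_{a+1},\\ b_{\omega'}&\omega_a<\omega_{a+1},\\ q\,b_{\omega'}+(q-1)b_\omega&\omega_a>\omega_{a+1}.\end{cases}\tag3$$

**Proof of Theorem A(1) and (2).** It suffices to prove part 1 over $\Lambda_{gN}$. Identify $q$-tensor space with $G^{\otimes m}$ by
$$b_\omega=q^{\operatorname{inv}(\omega)}\xi_{\omega_1}\otimes\dots\otimes\xi_{\omega_m},$$
where $\operatorname{inv}$ counts inversions. Each $T_a$ then acts on two adjacent factors by one fixed operator $T$.

For $a<b$, the operator $T+1$ sends both $\xi_a\otimes\xi_b$ and $\xi_b\otimes\xi_a$ to $\xi_a\otimes\xi_b+q\,\xi_b\otimes\xi_a$. It multiplies $\xi_a\otimes\xi_a$ by the unit $1+q$. Hence the simultaneous $(-1)$-eigenspace in $G^{\otimes m}$ is the module of ordinary alternating tensors. We identify it with $\wedge^mG$. Comultiplication then becomes the inclusion $\wedge^{a+b}G\subset\wedge^aG\otimes\wedge^bG$.

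Define
$$W_j=\epsilon_jG^{\otimes m_j},\qquad \theta_j:\ W_j\otimes\wedge^{e_j}G\subset G^{\otimes m_{j-1}}\xrightarrow{\ \epsilon_{j-1}\ }W_{j-1}.$$
The modules $W_j$ are projective and $\mathbb Z^g$-graded. Specializing to $q=1$ shows that $\operatorname{ch}W_j=s_{\alpha(j)}$.

By construction, $B_i(G)=Y_\bullet(G^{\otimes m})$ for $0\le i\le d_h$. Lemma 3.1 over the fraction field gives (S1). Over each residue field, it gives exactness of $B_i(G)$ for $0\le i<h$. This implies (S2), because $B_i(G)$ is a bounded complex of finitely generated projective modules. The rank is $r_Z$ by Proposition 2.2.

For part 2, put $s=u-\binom{gN}2\ge1$. The ring
$$\mathbb Z[q]/\big(q^s[2][3]\cdots[gN]-1\big)$$
is free of rank $u$ over $\mathbb Z$ and satisfies the hypothesis of part 1. Restrict scalars to $\mathbb Z$. ∎

**Proof of Theorem D.** Given $0=d_0<\dots<d_h$, take $N=d_h+1$ and let $Z$ be the complement of the $d_j$ in $[0,N]$. Work first over $K(q)$, and let $V=K(q)^h$.

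Identify $b_\omega$ with the corresponding basis tensor of $V^{\otimes m}$, without rescaling. Twist the action (3) by the automorphism $T_a\mapsto q-1-T_a$. The simultaneous $(-1)$-eigenspace is now the space $D^mV$ of ordinary symmetric tensors.

At $q=1$, this is the permutation action twisted by the sign. Hence only the $S^\nu$ with $\nu_1\le h$ occur. Also, $W_j=\epsilon_jV^{\otimes m_j}$ has character
$$s_{\alpha(j)'}=\chi(d_h,\dots,\widehat{d_j},\dots,d_0),$$
where the prime denotes the conjugate partition.

By Lemma 3.1, the complexes with terms $W_j\otimes D^{d_j-i}V$ are exact for all $i<h$. As $i$ varies over $\mathbb Z$, their duals are the graded strands of a multigraded free complex over $S=\operatorname{Sym}V^*$:
$$0\to W_0^*\otimes S(d_0)\to\dots\to W_h^*\otimes S(d_h).\tag4$$
Thus (4) is exact in large degrees, and its sheafification on $\mathbb P^{h-1}$ is exact.

Choose homogeneous bases and spread (4) out over an open subset of the $q$-line. The locus where its sheafification is not exact is closed and misses the generic fibre. By properness, its image in the $q$-line is finite.

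For every other value $q_0\in\overline K$, the specialized complex has homology of finite length. It is acyclic by the Peskine–Szpiro acyclicity lemma. It is therefore a pure resolution with degree sequence $(-d_h,\dots,-d_0)$, which is arbitrary up to a shift. Its characters are those of [EFW]; compare [F1, §1.2].

If $K$ is infinite, choose $q_0\in K$. If $K$ is finite, restrict scalars from $K(q_0)$. This multiplies the Betti diagram by a positive integer.

Finally, write $\mathbf e=u\mathbf e'$ with $u=\gcd(\mathbf e)$. By [F1, §1.3], the element $1$ of the Laurent polynomial ring corresponds to the diagram of [EFW] for $\mathbf e'$, pulled back along the flat map $y_b\mapsto y_b^u$. We have realized a positive multiple of this diagram over $K$. Hence $\mathscr I(K;\mathbf e)$ is the unit ideal. ∎

## 4. Canonical systems

By [ES, Theorem 0.5], the cohomology table of a vector bundle on $\mathbb P^n$ over a field is a positive rational combination of supernatural tables. A supernatural table vanishes at exactly $n$ twists, and these determine it up to scale. Consequently:

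**(ES)** *If $R\Gamma(\mathcal F(-z))=0$ for $n$ distinct integers $z$, then $H^k(\mathcal F(-d))=0$ unless $k$ is the number of those $z$ that are less than $d$.*

### 4.1. Exchange maps

The maps and the length formula in this subsection come from Andersen's proof of Jantzen's sum formula [J, II.8].

Let $V$ be a vector bundle of rank $m$, and let $\pi$ be the projection from its full flag bundle. Let $L_1,\dots,L_m$ be the tautological line bundles, with $L_1$ a quotient of $V$. For $x\in\mathbb Z^m$, put
$$\langle x\rangle_V=R\pi_*\bigotimes_aL_a^{x_a-m+a}.$$
We use the following standard facts [J, II.2, II.4, II.5, II.8].

- $\langle x\rangle_V=0$ if two adjacent entries of $x$ are equal.
- $\langle y,x\rangle_G=R\Gamma(\mathbb P,\langle x\rangle_{\mathcal R}(y-n))$ for $x\in\mathbb Z^n$.
- If $V$ is free, the Euler character of $\langle x\rangle_V$ is $\chi(x)$.
- Let $x$ be strictly decreasing, with reverse $\bar x$. By Kempf vanishing and Serre duality, $\nabla_x(V)=\langle x\rangle_V$ and $\Delta_x(V)=\langle\bar x\rangle_V[\binom m2]$ are vector bundles, compatible with base change. Over a field they are the dual Weyl module and the Weyl module of highest weight $x-(m-1,\dots,0)$.

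Suppose $x$ has adjacent entries $u>v$, in that order, and let $x'$ be obtained by swapping them. Put $k=u-v$. Push the two line bundles forward along the corresponding $\mathbb P^1$-bundle $\mathbb P(Q)$. The results are $\operatorname{Sym}^{k-1}Q\otimes\mathcal L$ for $x$ and $D^{k-1}Q\otimes\mathcal L[-1]$ for $x'$, with the same line bundle $\mathcal L$. The natural map
$$\iota:D^{k-1}Q\subset Q^{\otimes(k-1)}\to\operatorname{Sym}^{k-1}Q$$
therefore induces an *exchange map*
$$\tau:\langle x'\rangle_V[1]\to\langle x\rangle_V .$$
It is compatible with isomorphisms of $V$ and with flat base change.

Now let $V$ be free over $\mathbb Z_{(p)}$. Consider a torus-equivariant map whose cone has cohomology of finite length. Define its $\operatorname{len}$ to be the Euler character of the cone, with lengths of weight spaces in place of dimensions. This is additive under composition.

On the flag bundle, the source and target of $\iota$ are filtered by the same line bundles. On the $b$-th of these, $\iota$ is multiplication by $\binom{k-1}b$. Hence
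$$\begin{aligned}\operatorname{len}\tau&=\sum_{b=0}^{k-1}\operatorname{ord}_p\tbinom{k-1}b\;\chi(\dots,u-b,v+b,\dots)\\&=\sum_{0<b<k/2}\big(\operatorname{ord}_p(k-b)-\operatorname{ord}_pb\big)\,\chi(\dots,u-b,v+b,\dots).\end{aligned}\tag5$$
The second equality pairs $b$ with $k-b$ and uses $\binom{k-1}b/\binom{k-1}{k-b}=(k-b)/b$.

Badness is invariant under translation and reflection, so $X$ and $Z$ have the same bad primes.

**Lemma 4.1.** *Suppose $p$ is not bad for $X$, and let $V=\mathbb Z_{(p)}^n$. Any chain of exchanges from $\bar X$ to $X$ induces an isomorphism $\Delta_X(V)\to\nabla_X(V)$. In particular, $\nabla_X$ is simple in characteristic $p$.*

*Proof.* At each step, every term in the second line of (5) vanishes. Either $u-b$ or $v+b$ belongs to $X$, so that $\chi$ vanishes, or the coefficient vanishes because $p$ is not bad. The composite is thus a map of free modules that is invertible over $\mathbb Q$ and has cokernel of length zero.

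Over a field, $\Delta_X$ is generated by its highest weight space, while that weight space lies in the simple socle of $\nabla_X$. This gives simplicity. ∎

### 4.2. Existence

It suffices to work over the ring $A$ obtained from $\mathbb Z$ by inverting the bad primes. Put
$$\mathcal F=\nabla_X(\mathcal R)(N-n).$$

Fix $a$. Choose a chain of exchanges from $\bar X$ to $X$ that passes through $X^a=(x_a,x_1,\dots,\widehat{x_a},\dots,x_n)$. It gives maps
$$\Delta_X(\mathcal R)\to\langle X^a\rangle_{\mathcal R}[a-1]\to\nabla_X(\mathcal R).$$
Their composite is an isomorphism, by Lemma 4.1 and local triviality of $\mathcal R$. Hence $R\Gamma(\mathcal F(-z_a))$ is a retract of a shift of
$$\langle x_a,X^a\rangle_G=\langle x_a,x_a,\dots\rangle_G=0 .$$
Apply (ES) on each fibre, and then cohomology and base change. We obtain $R\Gamma(\mathcal F(-d_j))=W_j[-k_j]$, where $W_j$ is a $GL(G)$-module that is projective over $A$ and has character $s_{\alpha(j)}$.

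We now pass from the bundle to a complex, as in [CM, F2]. Let $E=A^N$, let $S$ be the coordinate ring of $\operatorname{Hom}(E,G)$, and let $\varphi$ be the generic map. On $\mathbb P_S$, tensor $\mathcal F$ with the Koszul complex of $E\otimes\mathcal O(-1)\to\mathcal O$. The first page of the hypercohomology spectral sequence has exactly one nonzero term in each total homological degree $j=0,\dots,h$, namely
$$C_j=W_j\otimes\wedge^{d_j}E\otimes S .$$

The only possible differential out of position $j$ occurs on page $e_j$. It is also the only possible differential into position $j-1$. It therefore maps a quotient of $C_j$ to a submodule of $C_{j-1}$, and so defines a map $\partial_j:C_j\to C_{j-1}$.

These maps form a $GL(E)\times GL(G)$-equivariant complex whose homology is the limit of the spectral sequence. It is exact where $\varphi$ is surjective, since the Koszul complex is exact there.

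It remains to identify the form of $\partial_j$. We claim that every $GL(E)$-equivariant $S$-linear map
$$W'\otimes\wedge^{d+e}E\otimes S\to W\otimes\wedge^dE\otimes S,\qquad d+e\le N,$$
comes from a unique $\theta:W'\otimes\wedge^eG\to W$ by the recipe of §1.

Choose a basis $(v_b)$ of $E$. Let $p_{IJ}(\varphi)$ be the coefficient taking $v_I$ to $v_J$. It is a polynomial in the vectors $\varphi(v_b)$, with values in $\operatorname{Hom}(W',W)$. Torus equivariance forces $p_{IJ}=0$ unless $J\subset I$. In that case it forces $p_{IJ}$ to be a multilinear function of the $\varphi(v_b)$ with $b\in I\setminus J$.

Take $I=[1,d+e]$ and $J=[e+1,d+e]$. Equivariance under the transvections $v_b\mapsto v_b+v_{b'}$, for distinct $b,b'\le e$, shows that $p_{IJ}$ is alternating. This defines $\theta$. Equivariance under permutation matrices determines all the other coefficients, which proves the claim.

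We obtain maps $\theta_j$. By uniqueness, they are $GL(G)$-equivariant and satisfy (S1). Condition (S2) follows from (1). The rank is $r_Z$ by Proposition 2.2.

### 4.3. Necessity

**Lemma 4.2.** *Let $X\in\mathbb Z^n$ be strictly decreasing. Let $P$ be a $GL_n$-module with character $\chi(X)$, over an algebraically closed field of characteristic $p$. Write $P(\mathcal R)$ for the associated bundle, and put $\psi_yP=R\Gamma(\mathbb P,P(\mathcal R)(y-n))$. If $\psi_yP=0$ for all $y\in X$, then $p$ is not bad for $X$ and $P$ is simple.*

*Proof.* We use induction on $n$. The case $n=1$ is trivial. Let $\lambda=X-(n-1,\dots,0)$, and let $P'\subset P$ be the part of degree $\lambda_1$ in $t_1$. It is a $GL_{n-1}$-module with character $\chi(x_2,\dots,x_n)$.

*Step 1: $P'$ is simple.* By (ES), each $\psi_yP$ has cohomology in at most one degree, with character $\pm\chi(y,X)$. For $y\le x_1$, every exponent in this character is at most $x_1-n=\lambda_1-1$.

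Let $H\cong\mathbb P^{n-1}$ be the hyperplane $\xi_1=0$, with tautological subbundle $\mathcal R'$. Then $\mathcal R|_H=\xi_1\mathcal O\oplus\mathcal R'$. So the part of $P(\mathcal R)|_H$ of $t_1$-degree $\lambda_1$ is $P'(\mathcal R')$. For $y\in\{x_2,\dots,x_n\}$, consider
$$0\to\xi_1\otimes P(\mathcal R)(y-n)\to P(\mathcal R)(y+1-n)\to P(\mathcal R)|_H(y+1-n)\to0 .$$
The first term has no cohomology. The second has none in $t_1$-degree $\lambda_1$, since $y+1\le x_1$. Hence $\psi_yP'=0$. By induction, $P'$ is simple.

*Step 2: $P\cong\nabla_X$.* Let $L\subset P$ be a simple submodule with highest weight $\mu$. The module $L\otimes\det^{-\mu_1}$ is a quotient of a tensor product of divided powers of the dual standard module. Since $\mathcal R^*$ is globally generated and $\det\mathcal R\cong\mathcal O(-1)$, the bundle $L(\mathcal R)(\mu_1)$ is globally generated.

On the other hand, $\psi_{x_1}P=0$ gives $H^0(P(\mathcal R)(\lambda_1-1))=0$. Hence $\mu_1=\lambda_1$. So $L$ meets $P'$, and therefore contains it. Thus $P$ has a simple socle, which contains the $\lambda$-weight space.

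Since $\lambda$ is the highest weight of $P$, Frobenius reciprocity gives a map $P\to\nabla_X$ that is nonzero on this weight space. It is injective on the socle, hence injective. It is bijective by dimension.

*Step 3: $p$ is not bad.* By Step 2 and Nakayama's lemma, $\langle x_a,X\rangle_G=0$ over $\mathbb Z_{(p)}$ for every $a$. Move the initial entry $x_a$ past $x_1,\dots,x_{a-1}$. This gives a chain of exchange maps from this zero complex to
$$\langle x_1,\dots,x_{a-1},x_a,x_a,\dots,x_n\rangle_G=0 .$$
By (5) and additivity,
$$\sum_{s<a}\ \sum_{0<b<(x_s-x_a)/2}\pm\operatorname{ord}_p\Big(\frac{x_s-x_a-b}{b}\Big)\,\chi(x_1,\dots,x_{s-1},x_s-b,x_a+b,x_{s+1},\dots,x_n)=0 .$$
A character in this sum is nonzero exactly when $x_s-b$ and $x_a+b$ lie outside $X$. Its set of entries then determines $(s,b)$. The nonzero characters are therefore linearly independent, and all their coefficients vanish.

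This holds for every $a$, which says that $p$ is not bad. By Lemma 4.1, $P$ is simple. ∎

**Proof of Theorem B.** Existence was proved in §4.2. Conversely, suppose there is a canonical system of rank $r_Z$ over $A$, and let $p$ be a prime that is not a unit in $A$. Pass to an algebraically closed field of characteristic $p$.

By Proposition 2.2, we may twist by a power of the determinant so that $w=1$. The fibre of the homogeneous bundle $\mathcal E(n-N)$ at the $b$-th coordinate point then has character $\chi(X)(t_a:a\ne b)$. So the $b$-th factor $\mathbb G_m$ of the torus acts trivially on this fibre.

The unipotent radical of the stabilizer lies in the normal subgroup generated by that $\mathbb G_m$, so it also acts trivially. Hence $\mathcal E(n-N)=P(\mathcal R)$ for a $GL_n$-module $P$ with character $\chi(X)$. Lemmas 2.1 and 4.2 show that $p$ is not bad.

Finally, $Z$ is a Kustin type exactly when it omits at most one integer of $[z_1,z_n]$. In that case there are no bad primes. Otherwise, let $y<y'$ be the least and greatest omitted integers, and take $z=y-1$ and $z'=y'+1$. Every prime divisor of $y'-y+1$ is then bad. ∎

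## 5. Proof of Theorem C

**The corank-one locus.** Localize at a prime not containing $I_{g-1}$. We may write
$$\varphi=\mathrm{id}\oplus\varphi':\ U\oplus E'\to U\oplus L,$$
where $L\cong R$, $\operatorname{rank}E'=c\le h$, and $\varphi'(E')=I_gL$.

Filter $C$ by degree in $\wedge E'$. By Lemma 2.1, the first page of the spectral sequence consists of the modules $H_i(B_i(U))\otimes\wedge^iE'$, each in total degree $i$. Hence $M$ is the cokernel of a map
$$H_1(B_1(U))\otimes E'\to H_0(B_0(U)).$$
Compare with the filtered chain map $C\to B_0(G\otimes R)$ induced by $\varphi$. This identifies the displayed map with $1\otimes\varphi'$ followed by the connecting isomorphism of (2). So locally
$$M\cong H_0(B_0(U))\otimes R/I_g\cong(R/I_g)^r .$$

Over an algebraically closed field, the matrices of corank one are dense among the nonsurjective matrices. The condition $H_0(C(\varphi))\ne0$ is closed. Together with (S2), this gives $\operatorname{Supp}M=V(I_g)$ in general. In particular, $M\ne0$.

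**Part (a).** The complex $C$ is exact off $V(I_g)$. For $\mathfrak p\supset I_g$, put
$$\ell(\mathfrak p)=\max\{j:H_j(C\otimes\kappa(\mathfrak p))\neq0\}.$$
Suppose $\varphi\otimes\kappa(\mathfrak p)$ has rank $s-1$. Then $\mathfrak p\supset I_s$, and (1) applies with $\dim E'=f-s+1$. Lemma 2.1 gives
$$\ell(\mathfrak p)\le\ell_s.\tag6$$

Let $u$ be the top degree in which $C$ has homology, and put $Q=\operatorname{coker}\partial_{u+1}$. The truncation $C_{\ge u}$ resolves $Q$. So $\operatorname{pd}Q_{\mathfrak p}=\ell(\mathfrak p)-u$ whenever $\ell(\mathfrak p)\ge u$. The Auslander–Buchsbaum formula gives $\ell(\mathfrak p)-\operatorname{depth}R_{\mathfrak p}\le u$ for every $\mathfrak p$. Equality holds at an associated prime of $H_u(C)\subset Q$. Thus
$$u=\max_{\mathfrak p\supset I_g}\big(\ell(\mathfrak p)-\operatorname{depth}R_{\mathfrak p}\big).\tag7$$
Since $\operatorname{grade}I_s=\min_{\mathfrak p\supset I_s}\operatorname{depth}R_{\mathfrak p}$, part (a) follows from (6) and (7). If $Z\subset[0,f]$, then every $\ell_s$ equals $c$.

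**Parts (b) and (c).** Suppose $C$ is acyclic, $\mathfrak p\in\operatorname{Ass}M$, and $\varphi\otimes\kappa(\mathfrak p)$ has rank $s-1$. Then
$$\operatorname{grade}I_s\le\operatorname{depth}R_{\mathfrak p}=\ell(\mathfrak p)\le\ell_s.\tag8$$

For the generic matrix over $A$, we have $\operatorname{grade}I_s=(g-s+1)(f-s+1)$ [BV, §2]. So $C$ is acyclic by (a), and (8) forces $s=g$. By the local calculation above, $I_gM$ vanishes at every associated prime of $M$. Hence $I_gM=0$. This passes to every matrix because $H_0$ commutes with base change, and (b) is proved.

Under the hypothesis of (c), $C$ is acyclic by (a). If $\ell=c$, then $M$ is perfect because $\operatorname{pd}M\le c\le\operatorname{grade}I_g$ and $I_gM=0$.

By the Eagon–Northcott theorem [BV, §2], $R/I_g$ is perfect of grade $c$. Its associated primes are therefore the primes $\mathfrak p\supset I_g$ with $\operatorname{depth}R_{\mathfrak p}=c$. If $\operatorname{grade}I_{g-1}>c$, none of them contains $I_{g-1}$, so $M$ has rank $r$.

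Under the last condition in (c), inequality (8) forces $\ell_s=c$. Hence $\operatorname{Ass}M\subset\operatorname{Ass}R/I_g$, and $M$ is torsion-free.

**Part (d).** We show that equality holds in (6). Work over an algebraic closure of $\kappa(\mathfrak p)$. By Proposition 2.2, we may assume $\operatorname{ch}W_j=s_{\alpha(j)}$. Since the system is canonical, we may also assume that the image of $\varphi$ is $U=\langle\xi_1,\dots,\xi_m\rangle$, where $m=s-1<g$. Put
$$j=\ell_s,\qquad v=\min(k_j,m),\qquad i=d_j-v .$$
Then $j\ge1$ and $0\le i\le f-m$. By (1), it suffices to show that $H_j(B_i(U))\neq0$.

Let $\beta=\alpha(j)+(1^v)$. Let $\sigma$ swap coordinates $v+1$ and $g$; it is the identity if $v+1=g$. Then $\sigma\beta$ is a weight of $B_i(U)_j=W_j\otimes\wedge^vU$. We check that it occurs in neither adjacent term.

- *Degree $j-1$.* We may assume $v\ge e_j$, since otherwise the term is zero. The module $W_{j-1}\otimes\wedge^{v-e_j}G$ has highest weight $\alpha(j-1)+(1^{v-e_j})$. By (P2), one of the $e_j$ boxes of $\alpha(j-1)/\alpha(j)$ lies in row $k_j+1>v$. So the first $v$ entries of this highest weight have a smaller sum than those of $\beta$. Hence no permutation of $\beta$ occurs.

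- *Degree $j+1$.* The term is zero if $v=m$ or $j=h$. Otherwise $v=k_j$, and (P2) gives $\beta=\alpha(j+1)+(1^{v+e_{j+1}})$. This is the highest weight of $W_{j+1}\otimes\wedge^{v+e_{j+1}}G$. The $\sigma\beta$-weight space is thus one-dimensional, and its exterior factor involves $\xi_g\notin U$. Hence $\sigma\beta$ does not occur in $B_i(U)_{j+1}$.

This proves $\ell(\mathfrak p)=\ell_s$.

For any proper $I_s$, choose $\mathfrak p\supset I_s$ with $\operatorname{depth}R_{\mathfrak p}=\operatorname{grade}I_s$. The rank of $\varphi$ at $\mathfrak p$ is at most $s-1$, so $\ell(\mathfrak p)\ge\ell_s$. By (7), equality holds in (a).

Finally, suppose $C$ is acyclic and $\operatorname{grade}I_s=\ell_s>c$ for some $s$. The prime just chosen satisfies $\operatorname{pd}M_{\mathfrak p}\ge\operatorname{depth}R_{\mathfrak p}$, so it is associated to $M$. Since $\operatorname{grade}I_s>c$, prime avoidance gives an element of $I_s$ that is regular on $R/I_g$. This element is a zero-divisor on $M$, so $M$ is not torsion-free. ∎
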